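\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Smooth images of very general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a very general hypersurface of dimension $n\geq 3$ and degree at least $2n+3$ cannot be mapped onto any smooth projective variety of positive dimension other than itself and $\PP^n$. The same holds for very general complete intersections, with finitely many possible exceptions for the multidegree in each dimension. For threefolds the only exception is the intersection of two quadrics. The main tool is a splitting theorem for the Atiyah algebra of the target, which is applied on surfaces swept out by minimal rational curves.
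\end{abstract}

\section{Introduction}

Every projective variety of dimension $n$ has finite morphisms onto $\PP^n$. Which other smooth varieties it can be mapped onto is known in very few cases. Lazarsfeld \cite{La} showed that there are none for $\PP^n$ itself. Paranjape and Srinivas \cite{PS} showed that a quadric of dimension at least 3 maps only onto itself and $\PP^n$, and Hwang and Mok \cite{HM1} extended this to rational homogeneous spaces of Picard number 1.

For other sources of Picard number 1, most results bound the degree of the morphism and do not determine the target. Schuhmann \cite{S} bounded the degree of morphisms onto the three-dimensional quadric, and proved that a cubic threefold has no such morphism. Bounds for further targets were found in \cite{A1}, \cite{ARV}, \cite{HM2}, \cite{A2} and \cite{KT}. For a very general hypersurface $X$ of dimension $n$, Lee, Luo and Zhang \cite{LLZ} conjectured that the smooth target of a finite morphism $f$ is $\PP^n$ as soon as $\deg f$ exceeds a constant depending on $X$. They proved that the target is Fano when $\deg f$ is large, and that it is $\PP^n$ under additional hypotheses on $f$. Related questions about rational maps from surfaces in $\PP^3$ are treated in \cite{GP} and \cite{LP}.

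In this paper we determine the targets, with no assumption on the degree of the morphism. The ground field is ${\bf C}$. Throughout, $X\subset\PP^{n+c}$ is a smooth complete intersection of dimension $n\geq 3$ and multidegree $2\leq d_1\leq\dots\leq d_c$. We put
$$ s=\sum_{i=1}^c (d_i-1), \qquad\mbox{so that}\qquad K_X=\OO_X(s-n-1). $$
We call $X$ very general if its equations lie outside a suitable countable union of proper closed subsets. A {\em proper smooth image} of $X$ is a smooth projective variety $Y$ of positive dimension for which there is a surjective morphism $X\rightarrow Y$ that is not an isomorphism.

Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a very general complete intersection of dimension $n\geq 3$ with $s\geq 2n+2$, for instance a very general hypersurface of degree at least $2n+3$. Then every proper smooth image of $X$ is isomorphic to $\PP^n$.
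\end{theorem}

This will be proven in Section 2. In each dimension it covers all but finitely many multidegrees. For hypersurfaces of degree at least $2n+3$ it proves the conjecture of Lee, Luo and Zhang in the strongest form, namely for all $\deg f\geq 2$. The hypothesis that $X$ be very general cannot be omitted, since Fermat hypersurfaces of even degree map onto a quadric. Neither can the smoothness of $Y$, since $X$ maps onto every finite quotient of $\PP^n$.

The proof has two parts. Since $X$ is very general, a morphism $f:X\rightarrow Y$ deforms with $X$ in every direction. We combine this with the positivity of the tangent bundle of the universal family, familiar from the work of Clemens, Ein and Voisin (see \cite{V}). The outcome is that the dual Atiyah algebra of $Y$ is a direct summand of a sum of copies of $f_*\OO_X(1)$. We then apply this splitting on surfaces swept out by minimal rational curves of $Y$. For the quadric threefold these surfaces are the cones whose preimages Schuhmann studies; we use the Kawamata--Viehweg theorem where she uses Miyaoka's inequality.

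In Section 3 we treat the small multidegrees. Recall that $Y$ satisfies {\em Bott vanishing} if $H^q(Y,\Omega^p_Y\otimes M)=0$ for all $q>0$, all $p$ and all ample line bundles $M$.

\begin{theorem}\label{small}
Let $X$ be a very general complete intersection of dimension $n\geq 3$ and multidegree different from $(2)$ and $(2,2)$. Then every proper smooth image $Y$ of $X$ is a Fano variety and satisfies Bott vanishing. In particular $Y$ is not a quadric, and if $n=3$, then $Y\cong\PP^3$.
\end{theorem}

A smooth intersection of two quadrics is a double cover of a smooth quadric, so it is a true exception. For $n\geq 4$ and $s\leq 2n+1$ we do not prove that $Y\cong\PP^n$; see Remark \ref{limits}.

\section{Proof of Theorem 1}

We use two characterizations of projective space. The first is Mori's, in the form used in \cite{La} (see \cite{Ko}, II.5.8 and V.3.2). The second is due to Cho, Miyaoka and Shepherd-Barron \cite{CMS}.

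\begin{theorem}\label{Mori}
A smooth projective variety $Z$ of positive dimension is a projective space in each of the following cases.

$i$) There is a dense open subset of $Z$ such that $T_Z$ pulls back to an ample bundle under every nonconstant map from a smooth projective curve whose image meets this subset.

$ii$) $Z$ is Fano, and every rational curve through a general point has anticanonical degree at least $\dim Z+1$.
\end{theorem}

The other ingredients are four lemmas, whose proofs are postponed until after that of Theorem \ref{main}. In these lemmas we assume only that the multidegree is not $(2)$ or $(2,2)$, unless more is stated.

Put $L=\OO_X(1)$ and $\kappa=s-n-1$. Let $N=\bigoplus L^{d_i}$ be the normal bundle of $X$, and let $W=\bigoplus H^0(\PP^{n+c},\OO(d_i))$ be the space of equations. Recall that $X$ is simply connected, that its Picard group is generated by $L$, and that $H^i(X,L^j)=0$ for $0<i<n$. Hence a morphism $f:X\rightarrow Y$ onto a proper smooth image is finite and flat of degree at least 2, and $Y$ has Picard number 1. We write $B\subset Y$ for the branch divisor, and $H$ for the rational divisor class on $Y$ with $f^*H\equiv L$. Pull-backs of line bundles and classes are often denoted by the same letter.

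The triples consisting of the equations of $X$, the variety $Y$ and the morphism $f$ form countably many algebraic families. We may discard the families that do not dominate $W$. By noetherian induction, it is therefore enough to prove both theorems for a general member of an irreducible family whose base $\Lambda$ is smooth over $W$. Let $\cX\rightarrow\Lambda$ be the family of sources.

\begin{lemma}\label{constant}
Over a dense open subset of $\Lambda$, all targets are isomorphic to one variety $Y$. After replacing $\Lambda$ by a variety \'etale over $W$, the morphisms of the family are the restrictions of a single morphism $\Phi:\cX\rightarrow Y$.
\end{lemma}

For a prime divisor $D\subset Y$, let $m_D$ be the smallest multiplicity of a component of $\Phi^*D$ dominating $\Lambda$. It equals 1 for all but finitely many $D$. Put
$$ \Delta=\sum_D \Bigl(1-\frac{1}{m_D}\Bigr)D. $$
Fix a finite set of prime divisors of $Y$ containing the components of $\Delta$, and then take a general member $f:X\rightarrow Y$ of the family. For $D$ in this set, the components of $f^*D$ have the same multiplicities as those of $\Phi^*D$. Let $z,y_1,\dots,y_{n-1}$ be coordinates at a general point of $D=\{z=0\}$. At a point of $X$ above it we can write $z=u^m$ with $m\geq m_D$, and
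\begin{equation}\label{local}
\mbox{the image of } d\Phi:T_{\cX}|_X\rightarrow f^*T_Y \mbox{ is spanned by } u^{m-1}\partial_z,\ \partial_{y_1},\dots,\partial_{y_{n-1}}.
\end{equation}

\begin{lemma}\label{canonical}
We have $-(K_Y+\Delta)\equiv k'H$ with $k'\geq n+1$. In particular $Y$ is Fano, and $f^*K_Y=L^{-k}$ with $k\geq n+1$.
\end{lemma}

Let $\cA_X$ and $\cA_Y$ be the Atiyah algebras of $L^{-1}$ and $K_Y$, that is, the tangent bundles of the associated ${\bf C}^*$-bundles divided by ${\bf C}^*$. Each is an extension of the tangent bundle by the trivial line bundle, with class a nonzero multiple of an ample class.

\begin{lemma}\label{split}
$i$) The image of $d\Phi:T_{\cX}|_X\rightarrow f^*T_Y$ is globally generated after twisting by $L$.

$ii$) If $s\geq 2n+2$, then $\cA_Y^{\vee}$ is a direct summand of a direct sum of copies of $f_*L$.
\end{lemma}

\begin{lemma}\label{vanishing}
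Let $\pi:S\rightarrow\cC$ be a fibration of a smooth projective surface with general fiber $\PP^1$, and let $\Sigma$ be a section. Let $g:S\rightarrow Y$ be generically finite onto its image, with $g(\Sigma)\not\subset B$. Suppose that $H$ has degree $\lambda<1$ on the fibers of $\pi$. Let $\tilde S$ be the normalization of $S\times_YX$, and $\tilde\Sigma$ the pull-back of $\Sigma$ to $\tilde S$. If $M$ is a line bundle on $\cC$ with
$$ \deg M>H\cdot\Sigma-\lambda\Sigma^2, $$
then
$$ H^1(\tilde S,L(\tilde V-\tilde\Sigma)\otimes M^{-1})=0 $$
for some integral divisor $\tilde V$ that is supported in fibers and disjoint from $\tilde\Sigma$. If all fibers of $\pi$ are irreducible, we can take $\tilde V=0$.
\end{lemma}

{\it Proof of Theorem \ref{main}:} The case $n=3$ is contained in Theorem \ref{small}, whose proof does not use Theorem \ref{main}. So let $n\geq 4$, and suppose that $Y\not\cong\PP^n$.

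Choose an irreducible maximal family of free rational curves of minimal degree on $Y$; see \cite{Ko} and \cite{H1} for the standard facts about these. A general member $\ell:\PP^1\rightarrow Y$ is an immersion, with
$$ \ell^*T_Y=\OO(2)\oplus\OO(1)^{p}\oplus\OO^{n-1-p}. $$
It avoids any given subset of codimension 2, and is transversal to any given divisor. In particular $\PP^1\times_YX$ is smooth. By Theorem \ref{Mori} $ii$) we have $p\leq n-2$. By Lemma \ref{canonical},
\begin{equation}\label{lambda}
\lambda:=H\cdot\ell=\frac{p+2}{k}\leq\frac{p+2}{n+1}<1.
\end{equation}
We distinguish two cases.

\medskip
{\bf Case 1: $p\geq 1$.} Fix a general point $y\in Y$. Let $\cK_y$ be a component of the space of curves of our family with a marked point mapping to $y$. It is smooth and projective of dimension $p$, and all its members are free. It carries a $\PP^1$-bundle $\pi:\cU_y\rightarrow\cK_y$ with a section $\Sigma$, and a morphism $g:\cU_y\rightarrow Y$ contracting $\Sigma$ to $y$. Let $A$ be the conormal bundle of $\Sigma$, viewed on $\cK_y$. Then $H\equiv\lambda(\Sigma+A)$ on $\cU_y$.

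Put $\cP=\pi_*(g^*T_Y(-\Sigma))=\pi_*(g^*\cA_Y(-\Sigma))$. This is a vector bundle of rank $p+2$, and $T_{\cK_y}$ is its quotient by $\pi_*T_{\pi}(-\Sigma)$. Dividing only by $\pi_*T_\pi(-2\Sigma)$, we get a quotient $\cP'$ of $\cP$ with an exact sequence
\begin{equation}\label{Pprime}
0\rightarrow\OO\rightarrow\cP'\rightarrow T_{\cK_y}\rightarrow 0.
\end{equation}
As the fibers are free curves, $g^*\Omega_Y(-\Sigma)$ and $g^*\cA_Y^\vee(-\Sigma)$ have no sections on any fiber. Since $\omega_\pi=\OO(-2\Sigma)\otimes A^{-1}$, relative duality gives
\begin{equation}\label{Rone}
R^1\pi_*(g^*\Omega_Y(-\Sigma))=R^1\pi_*(g^*\cA_Y^{\vee}(-\Sigma))=\cP^{\vee}\otimes A.
\end{equation}

We first show that $\cK_y\cong\PP^p$. Let $\cK_y^0$ be the dense open set of curves whose fiber product with $X$ is smooth. Let $\cC\rightarrow\cK_y$ be a nonconstant map from a smooth projective curve, meeting $\cK_y^0$, and let $S$ be the induced ruled surface. Its section $\Sigma$ is contracted by $g$, so $\deg_{\cC}A=-\Sigma^2>0$.

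The surface $S\times_YX$ is normal. Indeed, it is finite and flat over $S$, hence Cohen--Macaulay. It is smooth over a general point of $\cC$, and it is \'etale over the generic point of every fiber of $S$, because $y\notin B$. Lemmas \ref{vanishing} and \ref{split} $ii$) therefore give
$$ H^1(S,g^*\cA_Y^\vee(-\Sigma)\otimes M^{-1})=0\qquad\mbox{if }\deg M>\lambda\deg_{\cC}A. $$
By (\ref{Rone}) this group is $H^0(\cC,\cP^\vee\otimes A\otimes M^{-1})$. So every quotient line bundle $Q$ of $\cP|_{\cC}$ satisfies
\begin{equation}\label{slope}
\deg Q\geq(1-\lambda)\deg_{\cC}A.
\end{equation}
The same holds on every finite cover of $\cC$. Hence $\cP|_{\cC}$ is ample, and so is its quotient $T_{\cK_y}|_{\cC}$. By Theorem \ref{Mori} $i$), $\cK_y\cong\PP^p$. Write $A=\OO(a)$, with $a\geq 1$.

Next we show that
\begin{equation}\label{degenerate}
h^0(\cK_y,A)<n.
\end{equation}
If $p=1$, then $\cP'$ has rank 2 and degree 2, so it has a quotient line bundle of degree at most 1. As $\lambda\leq 3/5$, inequality (\ref{slope}) gives $a\leq 2$. Thus $h^0(A)\leq 3<n$.

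If $p\geq 2$, we claim that $a=1$, which gives $h^0(A)=p+1<n$. Suppose that $a\geq 2$. The variety $Z=\cU_y\times_YX$ is normal, by the argument above, and is smooth along the preimage $\tilde\Sigma$ of $\Sigma$. Let $\hat Z$ be a resolution that is an isomorphism near $\tilde\Sigma$. The line bundle $J=\OO(\Sigma)\otimes\pi^*\OO(1)$ is the round-up of the nef and big divisor $\frac1a\Sigma+\pi^*\OO(1)\equiv\frac{1}{a\lambda}H$. Since $\dim\hat Z\geq 3$, the Kawamata--Viehweg theorem gives
$$ H^i(\hat Z,L^{-j}\otimes J^{-1})=0\qquad\mbox{for } i\leq 2,\ j\geq 0. $$
The Euler sequence and the conormal sequence of $X$ now show that $\Omega_X\otimes J^{-1}$ has no $H^1$ on $\hat Z$, and therefore none on $Z$. The trace of differential forms makes $\Omega_Y$ a direct summand of $f_*\Omega_X$. Using (\ref{Rone}), we obtain
$$ H^0(\PP^p,\cP^\vee(a-1))=H^1(\cU_y,g^*\Omega_Y\otimes J^{-1})=0. $$
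But (\ref{Pprime}) is either split or the Euler sequence. In both cases the subbundle $\cP'^{\vee}(a-1)$ of $\cP^\vee(a-1)$ has a nonzero section. This contradiction proves the claim, and with it (\ref{degenerate}).

The derivative of $g$ along the fibers of $\pi$ defines a linear map $T_y^*Y\rightarrow H^0(\cK_y,A)$. By (\ref{degenerate}) its kernel contains a covector $\theta\neq 0$. Then $\theta$ vanishes on the cone of tangent directions of the curves in $\cK_y$, hence on the tangent spaces of this cone. At a general curve $\ell$, the tangent space of the cone is the fiber at $y$ of $\OO(2)\oplus\OO(1)^p$ (see \cite{H1}, Proposition 1.4). So $\theta$ extends to a section of $\ell^*\Omega_Y$.

Let $S$ be the ruled surface over a general line $\cC\subset\PP^p$. The obstruction to extending $\theta$ from $\Sigma$ to $S$ is a section of the vector bundle (\ref{Rone}) on $\cC$. It vanishes at a general point, so it is zero. Thus $g^*\Omega_Y$ has a nonzero section on $S$, and pulling back gives a nonzero section of $\Omega_X$ on $\tilde S$. On the other hand $L$ is nef and big on the normal surface $\tilde S$. So $H^0(\tilde S,\Omega_{\PP^{n+c}})=0$ and $H^1(\tilde S,N^\vee)=0$, which give $H^0(\tilde S,\Omega_X)=0$. This contradiction settles Case 1.

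\medskip
{\bf Case 2: $p=0$.} Now finitely many curves of the family pass through a general point; they form a web in the sense of \cite{HM2}. Let $\cK$ be the normalized closure of the family in the Chow variety, $\pi:\cU\rightarrow\cK$ the normalized universal family, and $\mu:\cU\rightarrow Y$ the evaluation map. Over a dense open set $\cK^0$, the map $\pi$ is a $\PP^1$-bundle and $\mu$ is \'etale.

Choose a dense open set $Y^0\subset Y$ over which $\mu$ is a finite \'etale cover contained in $\pi^{-1}(\cK^0)$. Locally on $Y^0$, the sheets of $\mu$ define line fields $\xi_1,\xi_2,\dots$. After shrinking $Y^0$, these are everywhere distinct, and three of them are coplanar at a point only if they are identically so. We include the divisorial components of $Y\setminus Y^0$ among the divisors for which (\ref{local}) holds.

For a general $\ell$, the curve $\PP^1\times_Y\cU$ is smooth. Let $\cC$ be one of its components, other than the one corresponding to $\ell$ itself, and let $b$ be the degree of $\cC\rightarrow\PP^1$. Pulling back $\cU$ to $\cC$, we get a surface $\pi:S\rightarrow\cC$ with a section $\Sigma$ and a map $g:S\rightarrow Y$. Its fibers are curves meeting $\ell$, and its general fiber is a general member of the family.

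At all but finitely many points of $\cC\subset\cU$, the map $\pi$ is smooth and $\mu$ is \'etale. We call the other points {\em special}. A special point is a general point of a divisor in $\cU$ which consists of components of fibers of $\pi$ and maps onto a divisor $D=\{z=0\}$ of $Y$. Near such a point, the reduced fibers of $\pi$ are unions of leaves of a smooth foliation tangent to this divisor, and $\cC$ meets the divisor transversally. So after normalizing $S$ and resolving its singularities away from $\Sigma$, we have the following situation. The surface $S$ is smooth, and along $\Sigma$ the map $g$ is an immersion on the fibers. At a special point,
\begin{equation}\label{special}
g^*z=t^{b_0}\cdot\mbox{unit},
\end{equation}
where $t$ is a local parameter of $\cC$ and $b_0$ is the ramification index of $\cC\rightarrow\PP^1$. In particular the special fiber is transversal to $\ell$ there.

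Put $a=-\Sigma^2$. We claim that
\begin{equation}\label{upper}
a\leq\lambda(a+b).
\end{equation}
Suppose not. As $H\cdot\Sigma=\lambda b$, Lemma \ref{vanishing} then applies to $M=\Omega_{S/\cC}|_\Sigma$, which has degree $a$. Let $\tilde\pi:\tilde S\rightarrow\cC$ be the projection, and put
$$ \cQ=\operatorname{coker}\bigl(\tilde\pi_*L(\tilde V)\rightarrow\tilde\pi_*(L|_{\tilde\Sigma})\bigr)\subset R^1\tilde\pi_*L(\tilde V-\tilde\Sigma). $$
By the Leray spectral sequence $H^0(\cC,\cQ\otimes M^{-1})=0$. In particular $\cQ$ is torsion free. Lemma \ref{split} $ii$) gives maps
$$ g^*\Omega_Y|_\Sigma\subset g^*\cA_Y^\vee|_\Sigma\rightarrow\bigoplus g^*f_*L|_\Sigma\rightarrow\bigoplus\cQ. $$
Over a general point of $\cC$ we have $\tilde S=S\times_YX$. By the splitting, a covector at such a point maps to zero exactly when it extends to a section of $\cA_Y^\vee$ on the fiber. Sections of $\cA_Y^\vee$ on the fiber are sections of $\Omega_Y$, and the normal bundle of the fiber is trivial. So these covectors are exactly those conormal to the fiber. Hence the composite induces a nonzero map $M\rightarrow\bigoplus\cQ$, a contradiction. This proves (\ref{upper}).

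We now bound $a$ from below. The tangent directions of the fibers along $\Sigma$ give a nonzero map from $T_{S/\cC}|_\Sigma$, which has degree $-a$, to the normal bundle $N_\ell=\OO^{n-1}$. This defines a Gauss map
$$ \Gamma:\cC\rightarrow\PP^{n-2} $$
of degree at most $a$. We need the following local statement, which is also proven later.

\begin{lemma}\label{gauss}
At a special point with ramification index $b_0$, lying over the divisor $D$, we have $\Gamma(t)-\Gamma(0)=O(t^{b_0/m_D})$.
\end{lemma}

Suppose that $\Gamma$ is not constant. Compose it with a general projection to $\PP^1$, and compare the Riemann--Hurwitz formulas for this map and for $\cC\rightarrow\PP^1$. Summing over the special points, Lemmas \ref{gauss} and \ref{canonical} give
$$ 2a\ \geq\ 2b-\sum b_0\Bigl(1-\frac1{m_D}\Bigr)\ \geq\ b\,(2-\Delta\cdot\ell)\ \geq\ (n+1)\lambda b. $$
With (\ref{upper}) this yields $(n+1)(1-\lambda)\leq 2$. But (\ref{lambda}) gives $(n+1)(1-\lambda)\geq n-1\geq 3$.

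So all Gauss maps are constant, for all general $\ell$. When the general curve is embedded, this situation is excluded by Hwang (\cite{H2}, Proposition 6.8). Our curves may be singular, so we give an argument that uses (\ref{upper}).

First, the $\xi_i$ do not all lie in one plane. Otherwise they would span a saturated subsheaf ${\cal F}\subset T_Y$ of rank at most 2. Since the Gauss maps are constant, $T_Y/{\cal F}$ would be trivial on $\ell$. Its determinant would then be trivial, and the Fano variety $Y$ would have a nonzero holomorphic form of positive degree.

Call a plane {\em thick} if it contains at least three of the $\xi_i$. As $Y$ is simply connected, the monodromy group of $\mu$ is generated by conjugates of small loops around the divisors in $Y\setminus Y^0$. These divisors are ample, so the loops can be taken on $\ell$. Such a loop fixes the direction $\xi_1$ of $\ell$, and moves each other $\xi_j$ inside the plane $\langle\xi_1,\xi_j\rangle$. The monodromy is transitive, so any two of the $\xi_i$ are joined by a chain of thick planes. They do not all lie in one plane. Hence one of them, and by transitivity each of them, lies on two different thick planes. Moreover the monodromy is not trivial, so we can choose $\cC$ with $b\geq 2$.

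Let $\Pi$ be the plane containing $\xi_1$ and the $b$ directions belonging to $\cC$. Consider the cross-ratio of four of the $\xi_i$ lying in $\Pi$. If $\xi_j\not\subset\Pi$, this cross-ratio can be computed in the normal bundle of the curves tangent to $\xi_j$, so it is constant along these curves. A second thick plane through $\xi_1$ is spanned by two such $\xi_j$. Hence the cross-ratio is constant along $\ell$.

Along $\ell$, the planes $\Pi$ form a bundle $T_{\PP^1}\oplus\OO$. The $b$ directions belonging to $\cC$ are $(\sigma_j:1)$, where $\sigma_1,\dots,\sigma_b$ are the branches of a multivalued meromorphic vector field $\sigma$ on $\PP^1$. As a section on $\cC$, it has exactly $a$ poles, counted with multiplicity, and none of them is a special point. By the previous paragraph, the differences $\sigma_i-\sigma_j$ are constant multiples of each other. They therefore have a common order at each point of $\PP^1$. These orders add up to 2, as one sees from the product of all the differences.

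Near a ramification point of $\cC$, equation (\ref{special}) shows that $\sigma$ is, up to a single-valued holomorphic term, $z$ times a holomorphic function of $t$. So the common order is greater than 1 at each branch point of $\cC\rightarrow\PP^1$. There are at least two branch points, so the differences have a pole somewhere. At that point at most one $\sigma_j$ is bounded. Hence $a\geq b-1\geq b/2$, and (\ref{upper}) gives
\begin{equation}\label{third}
\lambda\geq 1/3.
\end{equation}

Finally, take a general point of a divisor along which $\mu$ is ramified and whose image is a divisor $D$. Let $\gamma$ be the image in $Y$ of the component of the fiber of $\pi$ through this point. It is a rational curve through a general point of $D$, with $H\cdot\gamma\leq\lambda<1$.

Suppose that $m_D=1$. By (\ref{local}) and Lemma \ref{split} $i$), the bundle $f^*T_Y\otimes L$ is generically generated by global sections on some curve above $\gamma$. So every quotient line bundle of $T_Y$ on the normalization of $\gamma$ has degree at least $-H\cdot\gamma>-1$, and $\gamma$ is free. By minimality it is the whole cycle parametrized by the corresponding point of $\cK$, and its normal bundle is trivial. Then $\mu$ is \'etale along this fiber, which it is not.

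Thus $m_D\geq 2$, and $\Delta\cdot\ell\geq 1/2$. Lemma \ref{canonical} gives $(n+1)\lambda\leq 3/2$, so $\lambda\leq 3/10$. This contradicts (\ref{third}) and finishes the proof of the theorem.\\

For the proofs of the lemmas we need some more notation. Put $\cE=L^{\oplus(n+c+1)}$. The Jacobian matrix of the equations $F=(F_1,\dots,F_c)$ of $X$ gives an exact sequence
\begin{equation}\label{jacobi}
0\rightarrow\cA_X\rightarrow\cE\rightarrow N\rightarrow 0,
\end{equation}
with class $\epsilon\in H^1(X,\cA_X\otimes N^\vee)$. For $G\in W$, the image of $G\epsilon$ in $H^1(X,T_X)$ is, up to sign, the Kodaira--Spencer class of the deformation of $X$ in the direction $G$. On $\PP^{n+c}$ define the vector bundle
$$ \cZ=\ker\Bigl(\OO(1)^{\oplus(n+c+1)}\oplus(W\otimes\OO)\longrightarrow\bigoplus\OO(d_i)\Bigr),\qquad (v,G)\mapsto dF(v)+G. $$
Its restriction to $X$ sits in an exact sequence
\begin{equation}\label{Zseq}
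0\rightarrow\cA_X\rightarrow\cZ|_X\rightarrow W\otimes\OO_X\rightarrow 0,
\end{equation}
whose connecting map is $G\mapsto\pm G\epsilon$. When $\Lambda$ is \'etale over $W$, the bundle $\cZ|_X$ is the restriction of the Atiyah algebra of $\OO_{\cX}(-1)$. Its quotient by the Euler vector field is $T_{\cX}|_X$.

Write $K_X\otimes f^*K_Y^{-1}=L^r$, and let $\rho\in H^0(X,L^r)$ be the Jacobian determinant of $f$. The trace map $\Tr:f_*L^r\rightarrow\OO_Y$ satisfies $\Tr\rho=\deg f$.\\

{\it Proof of Lemma \ref{constant}:} Work at a general point of $\Lambda$. If $r=0$, then $f$ is \'etale, hence Galois. This is impossible, because a general $X$ has no nontrivial automorphisms (\cite{CPZ}, Theorem 1.3). So $r\geq 1$.

Let $\eta\in H^1(X,f^*T_Y\otimes N^\vee)$ be the image of $\epsilon$. A tangent vector of $\Lambda$ lying over $G\in W$ gives a Kodaira--Spencer class $\zeta\in H^1(Y,T_Y)$ of the family of targets. Since $f$ deforms, $f^*\zeta=G\eta$, for a suitable choice of sign. The trace shows that $f^*$ is injective. So $\zeta=\zeta_G$ depends only on $G$, and does so linearly.

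Choose a form $u$ of degree $r-1$ such that the functional $x\mapsto\Tr(ux)$ on linear forms is not zero. Its kernel consists of the forms vanishing at some point $o\in\PP^{n+c}$. Choose $x_0$ with $\Tr(ux_0)=1$. For any linear form $x$ and any $c$-tuple $P$ of forms of degrees $d_i-1$, we have
$$ x_0\,f^*\zeta_{xP}=x_0xP\eta=x\,f^*\zeta_{x_0P}. $$
Multiplying by $u$ and taking traces gives $\zeta_{xP}=\Tr(ux)\,\zeta_{x_0P}$. Hence $\zeta_G=0$ whenever $G(o)=0$.

We also have $\zeta_G=0$ if $G$ vanishes on $X$, or is the derivative of $F$ along a linear vector field. Such $G$ take every value in ${\bf C}^c$ at $o$. Indeed, let $j$ be the first index with $F_j(o)\neq 0$, or $j=c+1$ if there is none. Multiples of $F_j$ account for the entries with index at least $j$. Linear vector fields account for the others, because $F_1,\dots,F_{j-1}$ define a smooth complete intersection. So $\zeta_G=0$ for all $G$.

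The family of targets is therefore analytically locally trivial over a dense open subset of $\Lambda$. Some component of the scheme of isomorphisms from its fibers to a fixed fiber $Y$ then dominates $\Lambda$. We replace $\Lambda$ by a subvariety of this component that is \'etale over $W$.\\

{\it Proof of Lemma \ref{canonical}:} Let $R_0$ be the sum of the divisors $f^*D-(f^*D)_{\rm red}$ over the components $D$ of $\Delta$. Then $R_0\geq f^*\Delta$. Write $f^*K_Y\otimes\OO(R_0)=L^{-k_1}$. It suffices to show that $k_1\geq n+1$.

By (\ref{local}), the pull-back map $f^*K_Y\rightarrow\Omega^n_{\cX}|_X$ vanishes along $R_0$. So we get a section of $\Omega^n_{\cX}|_X\otimes L^{k_1}$ with nonzero image
$$ \beta\in H^0(X,K_X\otimes L^{k_1})\subset H^0(X,\textstyle\bigwedge^n\cA_X^\vee\otimes L^{k_1}). $$
Since $\beta$ lifts to $\bigwedge^n\cZ^\vee|_X\otimes L^{k_1}$, its contraction with $G\epsilon$ is zero for all $G\in W$.

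Suppose that $k_1\leq n$. We argue as in Flenner's proof of the infinitesimal Torelli theorem \cite{F}. From (\ref{jacobi}) we get, for each $p$, a resolution by sums of line bundles
\begin{equation}\label{left}
0\rightarrow\Sym^pN^\vee\rightarrow\dots\rightarrow N^\vee\otimes\textstyle\bigwedge^{p-1}\cE^\vee\rightarrow\bigwedge^p\cE^\vee\rightarrow\bigwedge^p\cA_X^\vee\rightarrow 0.
\end{equation}
Take $p=n$. Up to a nonzero constant, the iterated connecting map sends $\beta$ to its contraction with $\epsilon^n$, which lies in $H^n(X,\Sym^nN^\vee\otimes L^{k_1})$. By Serre duality this is a functional on $H^0(\Sym^nN\otimes L^{\kappa-k_1})$. It vanishes on the image of
$$ W\otimes H^0(\Sym^{n-1}N\otimes L^{\kappa-k_1}). $$
For every multidegree other than $(2)$ and $(2,2)$ we have $(n-1)d_1+\kappa-n\geq 0$. So this image is the whole space, and the functional is zero.

Line bundles on $X$ have no intermediate cohomology. Hence $\beta$ comes from $H^0(\bigwedge^n\cE^\vee\otimes L^{k_1})$. This forces $k_1=n$, and $\beta$, viewed as an $n$-form on the affine cone over $X$, is the restriction of a form with constant coefficients. So $\beta$ is closed. It is also homogeneous of degree $n$, and its contraction with the Euler vector field is zero. Cartan's formula gives $n\beta=0$, a contradiction.\\

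{\it Proof of Lemma \ref{split}:} The sequence defining $\cZ$ is exact on global sections, and it follows at once that $\cZ$ is 1-regular in the sense of Castelnuovo--Mumford. So $\cZ(1)$ is globally generated, which proves $i$).

After shrinking $\Lambda$, we have $\Phi^*K_Y\cong\OO_{\cX}(-k)$. Thus $\Phi$ lifts to the associated ${\bf C}^*$-bundles, and the differential of the lift is a map
$$ \psi:\cZ|_X\rightarrow f^*\cA_Y. $$
Its restriction to $\cA_X$ is a map of bundles of rank $n+1$. The determinant of this restriction is a nonzero constant multiple of $\rho$.

Contract a generator of the top exterior power of $\OO(1)^{\oplus(n+c+1)}$ with $dF_1\wedge\dots\wedge dF_c$. This gives a section
$$ \omega\in H^0(\PP^{n+c},\textstyle\bigwedge^{n+1}\cZ(\kappa)), $$
which along $X$ generates the trivial bundle $\det\cA_X\otimes K_X$. We normalize it so that $\psi(\omega)=\rho$. By comultiplication, regard $\omega$ as a section of $\cZ(1)\otimes\bigwedge^n\cZ(\kappa-1)$.

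The bundle $\bigwedge^n\cZ$ is $n$-regular (\cite{PAG}, Section 1.8). The hypothesis $s\geq 2n+2$ says that $\kappa-1\geq n$. So both $\cZ(1)$ and $\bigwedge^n\cZ(\kappa-1)$ are 0-regular. For 0-regular bundles on projective space, the sections of the tensor product are spanned by products of sections; this follows by tensoring a linear resolution of one factor with the other. Hence
$$ \omega=\sum_i v_i\otimes u_i,\qquad v_i\in H^0(\cZ(1)),\quad u_i\in H^0(\textstyle\bigwedge^n\cZ(\kappa-1)). $$

Now apply $\psi$, and use $\bigwedge^n\cA_Y=\cA_Y^\vee\otimes K_Y^{-1}$. The $v_i$ become maps $f^*\cA_Y^\vee\rightarrow L$, and the $u_i$ become maps $L\rightarrow f^*\cA_Y^\vee\otimes L^r$. The comultiplication of $\det\cA_Y$ corresponds to the identity of $\cA_Y$, so up to sign
$$ \sum_i u_i\circ v_i=\rho\cdot{\rm id}. $$
Pushing forward and taking traces, we get maps $\cA_Y^\vee\rightarrow\bigoplus_if_*L\rightarrow\cA_Y^\vee$ whose composite is multiplication by $\deg f$.\\

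{\it Proof of Lemma \ref{vanishing}:} Let $\varphi$ be the class of a fiber of $\pi$. The class $H-\lambda\Sigma$ has degree 0 on the general fiber, so it is represented by a ${\bf Q}$-divisor supported in fibers. In each fiber, $\Sigma$ meets exactly one component. So we can write
$$ H\equiv\lambda\Sigma+h\varphi-V, $$
where $V$ is supported on components of fibers that do not meet $\Sigma$. Intersecting with $\Sigma$ gives $h=H\cdot\Sigma-\lambda\Sigma^2$.

Choose a rational $\delta>0$ with $(1+\delta)\lambda<1$ and $(1+\delta)h<\deg M$. Let $\nu:\tilde S\rightarrow S$ be the projection. The ${\bf Q}$-divisor
$$ E=\nu^*\bigl((1+\delta)(\lambda\Sigma-V)+\pi^*M\bigr)-L\ \equiv\ \nu^*\bigl(\delta H+(\deg M-(1+\delta)h)\varphi\bigr) $$
is nef and big on each component of $\tilde S$. The Kawamata--Viehweg theorem on a resolution of $\tilde S$ gives $H^1(\tilde S,\OO(\lfloor -E\rfloor))=0$. The divisor $\tilde\Sigma$ is reduced, because $\nu$ is finite and is \'etale over the generic point of $\Sigma$. Hence
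$$ \OO(\lfloor -E\rfloor)=L(\tilde V-\tilde\Sigma)\otimes M^{-1},\qquad \tilde V=\lfloor(1+\delta)\nu^*V\rfloor. $$
This proves the lemma.\\

{\it Proof of Lemma \ref{gauss}:} Choose coordinates $(z,y,x)$ on $Y$, with $y=(y_1,\dots,y_{n-2})$, centered at the image of the special point, with the following properties. The divisor $D$ is $\{z=0\}$, and the branch of $\ell$ under consideration is $\{y=x=0\}$. Along this branch, the $dy_i$ and $dx$ agree with a basis of $H^0(N_\ell^\vee)$. Finally $dx$ does not vanish on the tangent direction of the special fiber. Then $(t,x)$ are coordinates on $S$, and
$$ g(t,x)=(z(t,x),y(t,x),x),\qquad y(t,0)=0,\qquad\Gamma(t)=(\partial_xy(t,0):1). $$
Put $\alpha=b_0(1-1/m_D)$. It is enough to show that $\partial_ty=O(t^{b_0-1-\alpha})$ near the origin, uniformly in $x$.

Substitute $t=\tau^l$, where $l$ is divisible by the multiplicities of all components of $f^*D$. By (\ref{special}), the germ of $g$ then has $\deg f$ lifts to $X$, holomorphic in $(\tau,x)$.

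Consider families $\theta$ of sections of $g^*\Omega_Y$ on the complete fibers of $\pi$, depending meromorphically on $\tau$. They form a vector space of dimension $n-1$ over the fraction field of ${\bf C}\{\tau\}$. Write
$$ \theta=\theta_z\,dz+\theta_y\cdot dy+\theta_x\,dx,\qquad\hat\theta=(t^\alpha\theta_z,\theta_y,\theta_x), $$
and call $\theta$ {\em integral} if $\hat\theta$ is holomorphic at $(\tau,x)=(0,0)$. We claim that for integral $\theta$,
\begin{equation}\label{zero}
\hat\theta(0,0)=0\quad\Longrightarrow\quad\hat\theta(0,x)=0\ \mbox{ for all }x.
\end{equation}

Suppose that $\hat\theta(0,0)=0$ and $\hat\theta(0,x)\not\equiv 0$. Let $v$ be a general section of $f^*T_Y\otimes L$ in the image of $d\Phi$. On each lift of $g$, pairing $\theta$ with $v$ gives a local section $w_j$ of $L$. On a lift where $z=u^m$, the function $u^{m-1}/t^\alpha$ is holomorphic, and it is a unit if $m=m_D$. So by (\ref{local}) each $w_j$ is a holomorphic combination of the entries of $\hat\theta$, and $w_j(0,0)=0$. By Lemma \ref{split} $i$), the number $i$ of lifts with $w_j(0,x)\not\equiv 0$ is positive.

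The $i$-th elementary symmetric function of the $w_j^k$ is holomorphic in $(\tau,x)$. For $\tau=0$ it is not identically zero, and vanishes to order at least $ik$ at $x=0$. So it has at least $ik$ zeros on each nearby fiber, and is not identically zero there. But $L^k=f^*K_Y^{-1}$, so on such a fiber it extends to a global section of $K_Y^{-i}$, which has degree $2i$. As $k>2$, this is impossible. This proves (\ref{zero}).

The map $\theta\mapsto\hat\theta(\tau,0)$ embeds the module of integral families into ${\bf C}\{\tau\}^n$, so this module is free of rank $n-1$. Let $\theta^1,\dots,\theta^{n-1}$ be a basis. By (\ref{zero}), the vectors $\hat\theta^i(0,0)$ are linearly independent. Each $\theta^i$ is conormal to the fibers, so $\hat\theta^i$ annihilates the holomorphic vector $(t^{-\alpha}\partial_xz,\partial_xy,1)$. Hence the matrix with rows $\hat\theta^1,\dots,\hat\theta^{n-1},(0,\dots,0,1)$ is invertible near the origin.

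Apply this matrix to the vector $(t^{-\alpha}\partial_tz,\partial_ty,0)$. The entries of the result are the functions $\theta^i(\partial_tg)$ and 0. The function $\theta^i(\partial_tg)$ is constant on each general fiber, since $\theta^i$ pulls back to a global section of the trivial conormal bundle of that fiber in $S$. At $x=0$ we have $\partial_ty=0$, so this constant is $O(t^{b_0-1-\alpha})$. Hence $\partial_ty=O(t^{b_0-1-\alpha})$, as required.

\section{Proof of Theorem 2}

We keep the notation of Section 2. Lemmas \ref{constant} and \ref{canonical} and the construction of $\psi$ hold for all multidegrees other than $(2)$ and $(2,2)$. We use the following result of Kawakami and Totaro (\cite{KT}, Propositions 3.2 and 3.8).

\begin{theorem}\label{KT}
Smooth quadrics of dimension at least 3 do not satisfy Bott vanishing. The only smooth Fano threefold of Picard number 1 that satisfies Bott vanishing is $\PP^3$.
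\end{theorem}

As in \cite{KT}, we transfer vanishing from $X$ to $Y$ by the trace of differential forms. Here the relevant groups on $X$ are not zero. The point is that the trace annihilates them.\\

{\it Proof of Theorem \ref{small}:} By Lemma \ref{canonical}, $Y$ is Fano. By Theorem \ref{KT}, it remains to prove Bott vanishing. Let $M$ be a nontrivial line bundle on $Y$, and write $f^*M=L^j$. If $M$ is ample, then $H^n(Y,\Omega^p_Y\otimes M)=0$ by the Kodaira--Akizuki--Nakano theorem. So let $0<q<n$.

The bundle $M$ is a nonzero power of the generator of the Picard group. Therefore the exterior derivative on the ${\bf C}^*$-bundle of this generator splits the sequence
$$ 0\rightarrow\Omega^p_Y\otimes M\rightarrow\textstyle\bigwedge^p\cA_Y^\vee\otimes M\rightarrow\Omega^{p-1}_Y\otimes M\rightarrow 0 $$
as a sequence of sheaves of vector spaces. So $H^q(Y,\Omega_Y^p\otimes M)$ is a direct summand of both
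$$ H^q(Y,\textstyle\bigwedge^p\cA_Y^\vee\otimes M)\qquad\mbox{and}\qquad H^q(Y,\bigwedge^{p+1}\cA_Y^\vee\otimes M). $$

Next, $\bigwedge^p\cA_Y^\vee$ is a direct summand of $f_*\bigwedge^p\cA_X^\vee$. A retraction is given by
\begin{equation}\label{retraction}
\textstyle\bigwedge^p\cA_X^\vee=\bigwedge^{n+1-p}\cA_X\otimes K_X\stackrel{\psi}{\longrightarrow}f^*\bigwedge^{n+1-p}\cA_Y\otimes K_X=f^*\bigwedge^p\cA_Y^\vee\otimes L^r,
\end{equation}
followed by a multiple of the trace. Indeed, the composite of the pull-back with (\ref{retraction}) is multiplication by a nonzero constant multiple of $\rho$.

By (\ref{left}), the group $H^q(X,\bigwedge^p\cA_X^\vee\otimes L^j)$ vanishes if $p+q<n$. By the dual resolution
\begin{equation}\label{right}
0\rightarrow\textstyle\bigwedge^i\cA_X\rightarrow\bigwedge^i\cE\rightarrow\bigwedge^{i-1}\cE\otimes N\rightarrow\dots\rightarrow\Sym^iN\rightarrow 0
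\end{equation}
with $i=n+1-p$, it also vanishes if $p+q>n+1$. It follows that $H^q(Y,\Omega^p_Y\otimes M)=0$ unless $p+q=n$.

Now let $p=n-q$. Then $H^q(Y,\Omega_Y^p\otimes M)$ is a quotient of $H^q(X,\bigwedge^q\cA_X\otimes L^{\kappa+j})$, by a map that factors through $\bigwedge^q\psi$. By (\ref{right}), the latter group is spanned by the classes $P\epsilon^q$ with $P\in H^0(\Sym^qN\otimes L^{\kappa+j})$. Suppose that
\begin{equation}\label{rangeone}
j\geq-(q-1)d_1-\kappa.
\end{equation}
Then $P$ is a sum of products $GP'$ with $G\in W$. Since $\psi$ extends from $\cA_X$ to $\cZ|_X$, sequence (\ref{Zseq}) shows that $\psi(G\epsilon)=0$. So $\bigwedge^q\psi$ annihilates $P\epsilon^q$, and $H^q(Y,\Omega_Y^{n-q}\otimes M)=0$.

By Serre duality, the same group is dual to $H^{n-q}(Y,\Omega_Y^q\otimes M^{-1})$. So it also vanishes if
\begin{equation}\label{rangetwo}
j\leq(n-q-1)d_1+\kappa.
\end{equation}
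Every integer $j$ satisfies (\ref{rangeone}) or (\ref{rangetwo}), provided that
$$ (n-2)d_1+2\kappa+1=(n-2)d_1+2s-2n-1\geq 0. $$
If $d_1=2$, then $s\geq 3$, and the left side is $2s-5>0$. If $d_1\geq 3$, then $s\geq 2$, and the left side is at least $n-3\geq 0$. This proves Bott vanishing, and with it the theorem.

\begin{remark}\label{limits}{\rm
The inequality $s\geq 2n+2$ enters the proof of Theorem \ref{main} only through Lemma \ref{split} $ii$). We expect that Theorem \ref{main} holds for every multidegree except $(2,2)$, but for $n\geq 4$ we have not been able to remove this inequality. By Theorem \ref{small}, a counterexample would give a Fano variety of Picard number 1, other than $\PP^n$, that satisfies Bott vanishing. We know of no such variety. In dimension 4, none of the known families of Fano varieties of Picard number 1 contains one (see \cite{Wa}).}
\end{remark}

\end{document}
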